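\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\by}{{\bar y}}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\title{\bf Variational formulation and optimal regularity of American option prices in the Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
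Lamberton and Terenzi proved that, for a Lipschitz payoff and a correlation in $(-1,1)$, the American option price in the Heston model is continuous and is the unique solution of a variational inequality. We show that, under the same assumptions, the price is locally Lipschitz continuous before maturity, up to and including zero variance. We extend both results to the correlations $\pm1$, apart from one exceptional case in which they fail and have to be modified. For semiconvex payoffs we obtain the optimal weighted bound on the second derivatives. For correlations in $(-1,1)$ we also prove that the delta of puts and calls is continuous up to zero variance. The Feller condition is never required. The proofs rely on couplings by time change.
\end{abstract}

\section{Introduction}
In the stochastic volatility model of S. Heston \cite{H}, the variance of the asset is a square root diffusion. European prices are then given by Fourier integrals, whereas American prices are usually computed from a parabolic obstacle problem. One needs to know whether this problem characterizes the price, and how smooth the price is.

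Both questions are delicate because the generator is degenerate. Its second order part vanishes at zero variance, a level which is reached when the Feller condition fails. If the correlation $\rho$ equals $\pm1$, it has rank at most one everywhere. Moreover, the square root is not Lipschitz continuous, and the usual comparison of two solutions driven by the same noise yields only H\"older estimates.

The elliptic problem was studied by P. Daskalopoulos and P. Feehan, who introduced suitable weighted Sobolev spaces \cite{DF} and proved weighted $C^{1,1}$ estimates for smooth obstacles \cite{DF2}. P. Feehan and C. Pop \cite{FP} gave probabilistic representations of sufficiently regular solutions. For a finite maturity, D. Lamberton and G. Terenzi \cite[Theorems 2.3 and 2.4]{LT} proved that the price is continuous and is the unique solution of a variational inequality. They assume $|\rho|<1$ and a locally Lipschitz payoff with growth conditions, and they point out that their technique does not cover $\rho=\pm1$.

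Later work concerns the standard put with $|\rho|<1$. Its price is shown in \cite{LT2} to be $\frac12$-H\"older continuous in the variance. Sobolev regularity at positive variance is obtained in \cite{NC} under the Feller condition. The closest results to ours are those of J. Jeon, T. Kim and J. Oh \cite{JKO} (see \cite{KJO} for the perpetual put). They prove interior $C^{1,1}$ regularity, a Lipschitz bound in time which is uniform at small variance, and a bound linear in the variance for the excess of the price over the payoff below the zero-variance exercise threshold. They also show that the variance derivative is discontinuous at this threshold. Near zero variance their Hessian bound concerns only the trace on the free boundary, and they leave open the continuity of the delta. For $\rho=\pm1$ the generator resembles the Kolmogorov operator, whose obstacle problem has an interior theory for smooth obstacles \cite{FNPP,B}.

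Our purpose is to prove the theorem of \cite{LT} with the optimal regularity in place of continuity, and for every $\rho\in[-1,1]$. The basic estimate is local: if the payoff is Lipschitz continuous and the price is bounded near a point before maturity, then the price is Lipschitz continuous near that point, even at zero variance. The only exception is the case $\rho=1$, $\sigma=2\kappa$, where exactly one directional derivative is lost. We deduce the variational characterization, a parabolic version of the estimate of \cite{DF2}, and the continuity of the delta left open in \cite{JKO}.

Several tools come from earlier work. Couplings by time change were used in \cite{Ho,AJO} to prove monotonicity in the volatility. Combining changes of time and of measure to estimate derivatives is the idea behind Krylov's quasiderivatives \cite{K}, and steering a perturbation to zero to get local estimates goes back to \cite{Th}. The quadratic growth argument in Section \ref{s:second} is classical, see \cite{C}.

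Section 2 contains the notation and the statements. The local estimate is proved in Section 3, and the variational inequality is treated in Section 4. Section 5 deals with the second derivatives, the delta and the counterexamples.

\tableofcontents

\section{Notations and main results}
\subsection{The Heston model}
Let $\kappa,\theta,\sigma>0$ and $\rho\in[-1,1]$, and set
\[
\alpha=\kappa\theta,\qquad \beta=\frac{2\alpha}{\sigma^2},\qquad L=\frac{2\kappa}{\sigma^2},\qquad \bar\rho=\sqrt{1-\rho^2},\qquad \bar\kappa=\frac{\rho\kappa}{\sigma}-\frac12 .
\]
Given independent Brownian motions $B$ and $W$, the asset price and its variance solve
\[
dS_s=S_s\big((r-\delta)ds+\sqrt{Y_s}\,(\rho\,dW_s+\bar\rho\,dB_s)\big),\qquad dY_s=(\alpha-\kappa Y_s)ds+\sigma\sqrt{Y_s}\,dW_s .
\]
As in \cite{LT}, we use the variable $X_s=\log S_s-\bar cs$, where $\bar c=r-\delta-\rho\alpha/\sigma$. The process $\Xi=X-\rho Y/\sigma$ satisfies
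\[
d\Xi_s=\bar\kappa Y_s\,ds+\bar\rho\sqrt{Y_s}\,dB_s .
\]
We call \emph{exceptional} the case $\rho=1$, $\sigma=2\kappa$. It is the only one in which $\bar\rho=\bar\kappa=0$, so that $\Xi$ is constant.

Fix $T>0$, and let $\O=\R\times(0,\infty)$ and $E=[0,T]\times\R\times[0,\infty)$. Points of $E$ are written $p=(t,\xi,y)$, and $x$ always stands for $\xi+\rho y/\sigma$. Distances refer to the maximum norm in $(t,\xi,y)$, and $\e=(0,1,0)$. The derivative in $\xi$ is $\partial_x$, and the derivative in $y$ at fixed $\xi$ is $\partial_\by=\partial_y+\frac\rho\sigma\partial_x$. The generator is
\[
\L=\frac y2\Lambda+\bar\kappa y\,\partial_x+(\alpha-\kappa y)\partial_\by,\qquad \Lambda=\bar\rho^2\partial_x^2+\sigma^2\partial_\by^2 .
\]
Let $Z_s=Z^p_s=(t+s,\Xi_s,Y_s)$ be the space-time process started at $p$, and let $A_s=\int_0^sY_v\,dv$. The price function of a discounted payoff $\psi\ge0$ is
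\[
u^*(p)=\sup_{0\le\tau\le T-t}\E\,\psi(Z^p_\tau),
\]
where $\tau$ runs over stopping times. We use the following conventions:
\[
\nabla u=\begin{cases}(u_x,u_\by)&\text{outside the exceptional case},\\ u_\by&\text{in the exceptional case},\end{cases}
\qquad
\nabla^2u=\begin{cases}\text{the Hessian in }(\xi,y)&\text{if }|\rho|<1,\\ u_{\by\by}&\text{if }|\rho|=1.\end{cases}
\]

\subsection{American options and variational inequalities}
\subsubsection{Heuristics}
Formally, $u^*$ solves
\begin{equation}\label{obst}
\partial_tu+\L u\le0,\qquad u\ge\psi,\qquad(\partial_tu+\L u)(u-\psi)=0,\qquad u(T)=\psi(T).
\end{equation}
The operator commutes with $\partial_t$ and $\partial_x$, but not with $\partial_y$. Consider instead $D=\alpha^{-1}\partial_t+\partial_\by$. We have $\partial_t+\L=\alpha D+y\mathcal A$, where $\mathcal A$ has constant coefficients. Hence, on $\{u>\psi\}$,
\[
(\partial_t+\L)Du=\frac\alpha y\,Du .
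\]
The singular term has the right sign for the maximum principle. This suggests that $Du$ is bounded, and the coupling \eqref{Dcoupling} below makes the idea rigorous.

\subsubsection{Weighted Sobolev spaces and bilinear form}
For $\gamma,\mu>0$, let $\m(dx,dy)=y^{\beta-1}e^{-\gamma|x|-\mu y}dx\,dy$ and $H=L^2(\O,\m)$. Let $V$ be the space of those $u\in H$ for which
\[
\|u\|_V^2=\int_\O\big(y|\nabla u|^2+(1+y)u^2\big)d\m<\infty .
\]
We define $\fa=\bar\fa+\tilde\fa$ on $V\times V$ by
\begin{align*}
\bar\fa(u,v)&=\frac12\int_\O y\big(\bar\rho^2u_xv_x+\sigma^2u_\by v_\by\big)d\m,\\
\tilde\fa(u,v)&=\int_\O y\Big[\Big(\kappa-\frac{\gamma\rho\sigma}2\sgn x-\frac{\mu\sigma^2}2\Big)u_\by-\Big(\bar\kappa+\frac{\gamma\bar\rho^2}2\sgn x\Big)u_x\Big]v\,d\m .
\end{align*}
Integration by parts gives $\fa(u,v)=-(\L u,v)_H$ for $u,v\in C_c^\infty(\O)$. Outside the exceptional case, these are the spaces and the form of \cite{LT}. In the exceptional case $u_x$ appears neither in $\fa$ nor in the norm of $V$.

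\subsection{Variational formulation and regularity of the American price}
\noindent\textbf{Assumption $\mathcal H^*$.} The function $\psi$ is locally Lipschitz continuous on $E$, and there are $C>0$, $a\ge1$ and $b\ge L$ such that
\[
0\le\psi\le C(e^x+e^{Ly}),\qquad |\psi_t|+|\psi_x|+|\psi_y|\le C\Psi\ \text{ a.e.},\qquad\text{where }\Psi=e^{a|x|+by}.
\]
This is the assumption of \cite{LT}, except that the exponent of $y$ in the first bound must there be strictly smaller than $L$.

\begin{theorem}\label{main}
Let $\rho\in[-1,1]$ and let $\psi$ satisfy Assumption $\mathcal H^*$. Then $u^*$ is continuous on $E$, and its distributional derivatives satisfy
\begin{equation}\label{lip}
|\nabla u^*|\le C(1+y)^3\Psi,\qquad |u^*_t|\le C(1+y)^3\Psi\sqrt{1+\frac y{T-t}} .
\end{equation}
If $\gamma>2a$ and $\mu>2b$, then $u^*$ is the unique function $u\in C([0,T];H)\cap L^2([0,T];V)$ with $u_t\in L^2([0,T];H)$ such that
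\begin{equation}\label{VI}
\begin{cases}
-(u_t,v-u)_H+\fa(u,v-u)\ge0\ \text{ a.e. in }[0,T],\quad\text{for all }v\in L^2([0,T];V),\ v\ge\psi,\\
u\ge\psi,\qquad u(T)=\psi(T).
\end{cases}
\end{equation}
\end{theorem}

In contrast with \cite{LT}, uniqueness does not require $u$ to be dominated by a supersolution. The bounds \eqref{lip} come from the following estimate, in which no growth condition is involved.

\begin{theorem}\label{local}
Let $\rho\in[-1,1]$, let $\psi\ge0$ be continuous on $E$, and let $p_*\in E$. Set $U_s=\{p\in E:|p-p_*|\le s\}$, and assume that $N=\sup_{U_2}u^*+\Lip_{U_2}\psi$ is finite. Then, on $U_1$,
\[
|\nabla u^*|\le C(1+y)^3N,\qquad |u^*_t|\le C(1+y)^3N\sqrt{1+\frac y{T-t}},
\]
where $C$ depends only on $\kappa,\theta,\sigma,\rho$.
\end{theorem}

For the second derivatives we need a one-sided condition, which puts and calls satisfy.

\medskip\noindent\textbf{Assumption $\mathcal H^{**}$.} The function $\psi$ satisfies $\mathcal H^*$, and there is $C$ such that, for every $t$, $y\nabla^2\psi(t,\cdot)\ge-C\Psi\,\mathrm{Id}$ in the sense of distributions on $\O$.

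\begin{theorem}\label{second}
Let $\rho\in[-1,1]$ and let $\psi$ satisfy Assumption $\mathcal H^{**}$. Then
\begin{equation}\label{hess}
y|\nabla^2u^*|\le C(1+y)^4\Psi\sqrt{1+\frac y{T-t}},
\end{equation}
and $u^*$ solves \eqref{obst} almost everywhere. If $\gamma>2a$ and $\mu>2b$, then $y|\nabla^2u^*|\in L^2([0,T];H)$.
\end{theorem}

\begin{theorem}\label{delta}
Let $|\rho|<1$ and let $\psi$ satisfy Assumption $\mathcal H^*$. Suppose that $\psi_x$ exists and is continuous on a neighbourhood in $E$ of $\{u^*=\psi,\ t<T\}$. Then $u^*_x$ exists and is continuous on $[0,T)\times\R\times[0,\infty)$.
\end{theorem}

Theorem \ref{delta} applies to puts and calls. Indeed their prices are positive for $t<T$, so the exercise region does not meet the kink of the payoff. Our last statement shows that the restrictions in these theorems are necessary.

\begin{proposition}\label{sharp}
\begin{enumerate}
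\item For all parameters, there is a smooth payoff satisfying $\mathcal H^{**}$ such that $u^*_y$ has no continuous extension to $[0,T)\times\R\times[0,\infty)$, and such that the weight $y$ on the left of \eqref{hess} cannot be replaced by any $\omega(y)$ with $\omega(y)/y\to\infty$ as $y\to0$.
\item If $|\rho|=1$, there is a smooth payoff satisfying $\mathcal H^{**}$ for which $u^*_x$ jumps across $\{\xi=0,\ t<T/2\}$.
\item In the exceptional case, there is a smooth payoff satisfying $\mathcal H^*$ for which $u^*_x$ is not locally square integrable on $(0,T)\times\O$. Thus the theorem of \cite{LT}, with its original space $V$, does not extend to this case.
\end{enumerate}
\end{proposition}

\begin{remark}
The power of $T-t$ in \eqref{lip} is optimal too. For $\psi=|y-y_0|$ with $y_0>0$, the price at variance $y_0$ is at least $\E|Y_{T-t}-y_0|$, which is of order $\sqrt{y_0(T-t)}$ as $t\to T$. The powers of $1+y$ have not been optimized.
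\end{remark}

\section{Lipschitz estimates on the price function}
From now on we write $u=u^*$. In this section, $C$ and $c$ are positive constants depending only on $\kappa,\theta,\sigma,\rho$, and $\|\cdot\|_Q$ is the essential supremum norm on $Q$.

\subsection{Comparison with a time-changed copy}
The bound $\E|Y^y_s-Y^{y'}_s|\le|y-y'|$ and Doob's inequality show that $\E\sup_{s\le T}|Z^{p'}_s-Z^p_s|\to0$ as $p'\to p$. So, if $\psi$ is bounded and uniformly continuous, $u$ is bounded and continuous. By the theory of optimal stopping \cite[Chapter I]{PS}, $u(Z_s)$ is then a supermartingale, and it is a martingale up to the first entrance of $Z$ in $\{u=\psi\}$. This holds in any filtration for which $(B,W)$ is a Brownian motion.

\emph{Until Section \ref{s:weaker}, $\psi$ is the restriction to $E$ of a nonnegative function in $C_c^\infty(\R^3)$.}

Let $\zeta$ be a stopping time and $Q\subset E$. A continuous adapted process $Z'=(t',\Xi',Y')$ with deterministic initial value is called a \emph{copy of $Z$ in $Q$ up to $\zeta$} if, on $[0,\zeta]$, both $Z$ and $Z'$ stay in $Q$ and
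\begin{equation}\label{copy}
\begin{gathered}
dt'=\lambda\,ds,\qquad d\Xi'=\bar\kappa\lambda Y'ds+\bar\rho\sqrt{\lambda Y'}\,dB,\\
dY'=\lambda(\alpha-\kappa Y')ds+\sigma\sqrt{\lambda Y'}\,(dW+\Gamma ds).
\end{gathered}
\end{equation}
Here $\lambda$ and $\Gamma$ are bounded and progressively measurable, and $\lambda_s>0$ for a.e. $s$. We write $[v]_s=v(Z'_s)-v(Z_s)$.

\begin{lemma}\label{comp}
Let $Z'$ be such a copy. Suppose that $|[\psi]_s-m|\le n$ on $[0,\zeta]$ and $\int_0^\zeta\Gamma^2ds\le q^2$, for constants $m\in\R$, $n\ge0$ and $q\in[0,1]$. Then, for either sign,
\[
\pm([u]_0-m)\le n+\E\big(\pm([u]_\zeta-m)\big)_++2q\osc_Qu .
\]
\end{lemma}
\begin{proof}
Continue $Z'$ after $\zeta$ with $\lambda=1$ and $\Gamma=0$. Let $\P'$ have density $\mathcal E=\exp(-\int_0^\zeta\Gamma dW-\frac12\int_0^\zeta\Gamma^2ds)$ with respect to $\P$. Then $\E|\mathcal E-1|\le(e^{q^2}-1)^{1/2}\le2q$. The clock $t'$ is continuous and strictly increasing. By the theorems of Girsanov and L\'evy, under $\P'$ the process $Z'$ read in this clock solves the equation of $Z$ in the time-changed filtration. By uniqueness and optional sampling, $u(Z'_{s\wedge\zeta})$ is a $\P'$-supermartingale, and a martingale up to the entrance time $\tau'$ of $Z'$ in $\{u=\psi\}$. Therefore
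\[
u(Z'_0)=\E'u(Z'_{\tau'\wedge\zeta})\le\E\,u(Z'_{\tau'\wedge\zeta})+2q\osc_Qu,\qquad u(Z_0)\ge\E\,u(Z_{\tau'\wedge\zeta}).
\]
On $\{\tau'\le\zeta\}$ we have $[u]_{\tau'}\le[\psi]_{\tau'}\le m+n$. This gives the inequality with the sign $+$. For the other sign, use the entrance time of $Z$ instead of $\tau'$.
\end{proof}

The translates of $Z$ in $t$ and in $\xi$ satisfy \eqref{copy} with $\lambda=1$ and $\Gamma=0$. A third copy is
\begin{equation}\label{Dcoupling}
Z'_s=Z_s+\eta_s\,(\alpha^{-1},0,1),\qquad \dot\eta_s=-\frac{\alpha\eta_s}{Y_s+\eta_s},\qquad\eta_0=h>0 .
\end{equation}
The equation for $\eta$ is solved path by path, and $\eta$ stays at $0$ if it gets there. Thus $0\le\eta\le h$. Set $\lambda=1+\dot\eta/\alpha\in[0,1]$. Then $\lambda Y'=Y$, and \eqref{copy} holds with $\Gamma=0$. Moreover $\lambda_s>0$ for a.e. $s$, because $\P(Y_s=0)=0$ for $s>0$.

\begin{lemma}\label{apriori}
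The function $u$ is Lipschitz continuous on $E$.
\end{lemma}
\begin{proof}
By It\^o's formula, $0\le u-\psi\le C_\psi(T-t)$. Apply Lemma \ref{comp} with $m=0$ to each of the three copies above, with a shift of size $h$ and with $\zeta$ the time at which $t'=T$. The time coordinate of $Z_\zeta$ is at least $T-Ch$, so $|[u]_\zeta|\le C_\psi h$, and hence $|[u]_0|\le C_\psi h$. The three directions are linearly independent.
\end{proof}

This bound depends on the second derivatives of $\psi$. It will only be used to absorb error terms.

For $p\in E$ and $0<\ell\le1/(1+y)$, we define
\[
R=\sqrt{\ell(y+\ell)},\qquad Q_\ell(p)=E\cap\big([t,t+\ell]\times[\xi-R,\xi+R]\times[y-R,y+R]\big).
\]
We have $\ell\le R\le\min(1,y/2+\ell)$. Hence the variance coordinate $y'$ of any point of $Q_\ell(p)$ satisfies
\begin{equation}\label{compar}
(y+\ell)/3\le y'+\ell\le2(y+\ell).
\end{equation}
Since $\E Y_s\le y+\alpha s$, we have $\E A_\ell\le CR^2$, and so
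\begin{equation}\label{moment}
\E\sup_{s\le\ell}|Z_s-p|\le CR .
\end{equation}
For small $\eps\in(0,1/2]$, let
\[
\zeta_1=\inf\{s:|\Xi_s-\xi|\vee|Y_s-y|=R/2\},\qquad\zeta=\zeta_1\wedge\eps\ell\wedge(T-t),\qquad F=\{\zeta=\zeta_1\}.
\]
By \eqref{compar}, $A_\zeta\le2\eps R^2$. On $[0,\zeta]$ the drift parts of $\Xi$ and $Y$ are therefore bounded by $C\eps R\le R/4$. So, on $F$, one of the two martingale parts reaches $R/4$ in absolute value. The exponential martingale inequality gives
\begin{equation}\label{exit}
\P(F)\le4e^{-c/\eps}.
\end{equation}

\subsection{Estimate in the price variable}
We first quantify the smoothness of the law of $\Xi_s$. The argument has to cover $|\rho|=1$, where this law has no Gaussian component.

\begin{lemma}\label{smooth}
Let $0<s\le1$. For every $y\ge0$, $\E A_s^{-3/4}\le Cs^{-3/2}$. Outside the exceptional case, for $y>0$, $h>0$ and every bounded Borel function $v$,
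\[
\big|\E\big(v(\Xi_s+h,Y_s)-v(\Xi_s,Y_s)\big)\big|\le Chs^{-2}\sup|v| .
\]
\end{lemma}
\begin{proof}
Let $y>0$. We use the following part of \cite[Theorem 2.2]{GK}, which rests on the decomposition of Bessel bridges in \cite{PY}. Conditionally on $Y_s$, the variable $A_s$ has the law of $s^2G+A'$, where $A'\ge0$ is independent of $G$, and
\[
G=\sum_{j\ge1}c_jG_j,\qquad c_j=\frac{2\sigma^2}{\kappa^2s^2+4\pi^2j^2},
\]
the $G_j$ being independent gamma variables with shape $\beta$ and scale $1$.

The characteristic function of $G$ is $\varphi(\omega)=\prod_j(1-ic_j\omega)^{-\beta}$. Uniformly in $s\le1$, it satisfies $|\varphi(\omega)|\le C(1+|\omega|)^{-2}$ and $|\varphi'|\le\beta\sum_jc_j\,|\varphi|$. Hence $G$ has a density $f\le C$, and Plancherel's theorem gives $\int(1+z^2)f'(z)^2dz\le C$. In particular $\|f'\|_{L^1}\le C$.

The bound $f\le C$ gives the first assertion, which extends to $y=0$ by Fatou's lemma. If $\bar\rho=0$, then $\Xi_s=\xi+\bar\kappa A_s$ with $\bar\kappa\ne0$, and the second assertion follows from the bound on $\|f'\|_{L^1}$. If $\bar\rho>0$, then, given $W$, $\Xi_s$ is Gaussian with variance $\bar\rho^2A_s$. The left hand side is then at most $Ch\,\E A_s^{-1/2}\sup|v|\le Chs^{-1}\sup|v|$.
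\end{proof}

\begin{proposition}\label{stepx}
Exclude the exceptional case. Let $u$ be differentiable at an interior point $p$ of $E$, and let $Q=Q_\ell(p)$. Then
\[
|u_x(p)|\le\tfrac34\|u_x\|_Q+2\Lip_Q\psi+C\ell^{-2}\osc_Qu .
\]
\end{proposition}
\begin{proof}
Fix $\eps$ such that the right hand side of \eqref{exit} is at most $1/4$. We apply Lemma \ref{comp} to $Z'=Z+h\e$, with $0<h<R/2$. Note that $|[u]_\zeta|\le h\|u_x\|_Q$. If $T-t\le\eps\ell$, then $[u]_\zeta=[\psi]_\zeta$ outside $F$, and so $|[u]_0|\le2h\Lip_Q\psi+\frac h4\|u_x\|_Q$.

Now let $s=\eps\ell<T-t$. Since $z_+=(|z|+z)/2$, the lemma gives
\[
|[u]_0|\le h\Lip_Q\psi+\tfrac h2\|u_x\|_Q+\tfrac12\big|\E[u]_\zeta\big| .
\]
Let $\Pi$ be the coordinatewise projection onto the spatial section of $Q$, and set $v=u(t+s,\Pi(\cdot))-u(p)$. The variable $v(\Xi_s+h,Y_s)-v(\Xi_s,Y_s)$ is bounded by $h\|u_x\|_Q$, and it equals $[u]_\zeta$ outside $F$. By Lemma \ref{smooth},
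\[
\big|\E[u]_\zeta\big|\le2h\|u_x\|_Q\,\P(F)+Ch\ell^{-2}\osc_Qu .
\]
In both cases we divide by $h$ and let $h\to0$.
\end{proof}

\subsection{Estimates in the time and variance variables}
For $Q=Q_\ell(p)$ we set
\[
M(Q)=\ell\|u_t\|_Q+R\|u_\by\|_Q,\qquad K(Q)=\osc_Qu+R\Lip_Q\psi+R\|u_x\|_Q .
\]
In the exceptional case the last term of $K(Q)$ is omitted.

\begin{proposition}\label{stepy}
For every $\vartheta>0$ there is $C_\vartheta$, depending only on $\vartheta,\kappa,\theta,\sigma,\rho$, with the following property. If $u$ is differentiable at an interior point $p$ of $E$, $Q=Q_\ell(p)$ and $t+\ell\le T$, then
\[
\ell|u_t(p)|+R|u_\by(p)|\le\vartheta M(Q)+C_\vartheta K(Q).
\]
\end{proposition}
\begin{proof}
We write $M=M(Q)$, $K=K(Q)$ and $s_0=\eps\ell$, so that $\zeta=s_0$ outside $F$. The number $\eps$ is chosen at the end.

\smallskip\noindent\textbf{1. A family of copies.}
Let $k_0\ge0$ and let $f,g\in C^1([0,s_0])$ be deterministic. We take $g=0$ unless $y\ge\ell/\eps$. In the latter case $R\le\sqrt{2\eps}\,y$, so that $y/2\le Y\le2y$ on $[0,\zeta]$. For small $h>0$, set $\phi=1+hf$ and
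\begin{gather*}
Y'=\phi Y+hg,\qquad\lambda=\phi^2Y/Y',\qquad t'_s=t+hk_0+\int_0^s\lambda\,dv,\\
\Xi'_s=\xi+\bar\kappa\int_0^s\phi^2Y\,dv+\bar\rho\int_0^s\phi\sqrt Y\,dB,
\end{gather*}
where $\lambda=\phi$ if $g=0$. Since $\phi-\lambda=h\phi g/Y'$, the equations \eqref{copy} hold with
\begin{equation}\label{Gamma}
\sigma\phi\sqrt Y\,\Gamma=h\big(\dot fY+\dot g+\kappa\phi fY+\alpha\phi g/Y'\big).
\end{equation}
On $[0,\zeta]$ we have $Y'_s-Y_s=hj_s$ and $t'_s-(t+s)=hk_s+O(h^2)$, with a deterministic bound on the remainder, where
\[
j_s=f(s)Y_s+g(s),\qquad k_s=k_0+\int_0^s(f-g/Y)\,dv .
\]
The martingale part of $\Xi$ is bounded by $R$ on $[0,\zeta]$. An integration by parts therefore gives
\[
|\Xi'_s-\Xi_s|\le ChR\Big(\sup|f|+\int_0^{s_0}|\dot f|\,dv\Big).
\]
In the exceptional case $\Xi'=\Xi$. In all cases, $Z'$ is a copy of $Z$ in $Q$ up to $\zeta$ when $h$ is small.

\smallskip\noindent\textbf{2. Four choices.}
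Let $\pi(s)=\ell\big(1-3(s/s_0)^2+2(s/s_0)^3\big)$ and $\tilde\pi(s)=s(1-s/s_0)^2$. We use the following data.
\[
\begin{array}{c|c|ccc|cc}
&\text{range}&k_0&f&g&k_s&j_0\\\hline
\text{(a)}&y<\ell/\eps&\ell&\dot\pi&0&\pi(s)&0\\
\text{(b)}&y<\ell/\eps&0&\dot{\tilde\pi}&0&\tilde\pi(s)&y\\
\text{(c)}&y\ge\ell/\eps&\ell&\dot\pi/2&-yf&\pi(s)+\int_0^sf\,(y/Y-1)\,dv&0\\
\text{(d)}&y\ge\ell/\eps&0&0&R(1-s/s_0)&-\int_0^s(g/Y)\,dv&R
\end{array}
\]
In each case $|f|\le C/\eps$ and $|\dot f|\le C/(\eps^2\ell)$. We claim that, on $[0,\zeta]$,
\begin{equation}\label{claims}
|k|\le C\ell,\qquad|j|\le C\eps^{-2}R,\qquad\int_0^\zeta\Gamma^2ds\le C_\eps h^2 .
\end{equation}
In (a) and (b) this follows from $Y\le4\ell/\eps\le4R/\eps$ and $|\Gamma|\le C_\eps h\sqrt Y/\ell$. In (c) we have $j=f\,(Y-y)$, $\dot fY+\dot g=\dot f\,(Y-y)$, $|y/Y-1|\le\sqrt{2\eps}$ and $\int_0^{s_0}|f|=\ell/2$. In (d) we have $|j|\le R$ and $|k|\le2\eps\ell$. Since $\ell y\le1$, we also have $\max(1,y)\le R/\ell$. So in (c) and (d) the right hand side of \eqref{Gamma} is bounded by $C_\eps hR/\ell$, and $\int_0^\zeta\Gamma^2ds\le C_\eps h^2R^2/(\ell y)\le C_\eps h^2$. This proves \eqref{claims}.

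Outside $F$ we have $j_\zeta=0$ in all four cases. Outside $F$ we also have $k_\zeta=0$ in (a) and (b), and $|k_\zeta|\le C\sqrt\eps\,\ell$ in (c) and (d). As $Q$ is convex,
\[
|[u]_\zeta|\le h\big(|k_\zeta|\,\|u_t\|_Q+|j_\zeta|\,\|u_\by\|_Q+C_\eps K\big)+O(h^2).
\]
We apply Lemma \ref{comp} with $m=0$, $n=C_\eps hR\Lip_Q\psi$ and $q=C_\eps h$, divide by $h$ and let $h\to0$. By \eqref{exit},
\begin{equation}\label{four}
|k_0u_t(p)+j_0u_\by(p)|\le C\big(\sqrt\eps+\eps^{-2}e^{-c/\eps}\big)M+C_\eps K,
\end{equation}
and the term $\sqrt\eps$ is absent in (a) and (b).

Write $o(1)$ for quantities which tend to $0$ with $\eps$ and depend only on $\eps$ and the model parameters. Cases (a) and (c) give $\ell|u_t(p)|\le o(1)M+C_\eps K$ for all $y$. Case (d) gives the same bound for $R|u_\by(p)|$ if $y\ge\ell/\eps$. So does case (b) if $\eps^2\ell\le y<\ell/\eps$, since then $R/y\le2\eps^{-2}$.

\smallskip\noindent\textbf{3. The case $y<\eps^2\ell$.}
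Here $R\le2\ell$. Lemma \ref{comp}, applied to the copy \eqref{Dcoupling}, gives
\[
\ell|Du(p)|\le CK+CM\limsup_{h\to0}\E\eta_\zeta/h .
\]
Outside $F$ we have $\eta_\zeta/h\le e^{-\alpha I}\le1/(\alpha I)$, where $I=\int_0^{s_0}ds/(Y_s+h)$. Let $\omega(s)=1/(y+h+\alpha s)$. The Cauchy--Schwarz inequality and the bound $\E Y_s\le y+\alpha s$ give
\[
\Big(\int_0^{s_0}\omega\,ds\Big)^2\,\E I^{-1}\le\E\int_0^{s_0}\omega^2\,(Y_s+h)\,ds\le\int_0^{s_0}\omega\,ds=\frac1\alpha\log\Big(1+\frac{\alpha s_0}{y+h}\Big).
\]
Hence
\[
\limsup_{h\to0}\E\eta_\zeta/h\le\P(F)+\frac1{\log(1+\alpha/\eps)}\le o(1).
\]
Since $u_\by=Du-u_t/\alpha$, we again get $R|u_\by(p)|\le o(1)M+C_\eps K$. It remains to take $\eps$ small enough in terms of $\vartheta$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
\subsubsection{Case of a smooth payoff}
We first absorb the derivatives on the right hand sides of Propositions \ref{stepx} and \ref{stepy}. Let $Q=Q_\ell(p_0)$, with $\ell(1+y_0)\le1/2$ and radius $R$. On $Q$ we define
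\[
d(p)=1-\max\Big(\frac{t-t_0}\ell,\frac{|\xi-\xi_0|}R,\frac{|y-y_0|}R\Big),\qquad Q'=\{p\in Q:d(p)\ge1/2\}.
\]

\begin{lemma}\label{absorb}
Outside the exceptional case, $\|u_x\|_{Q'}\le C(\Lip_Q\psi+\ell^{-2}\osc_Qu)$. In all cases, if $t_0+\ell\le T$, then $\ell\|u_t\|_{Q'}+R\|u_\by\|_{Q'}\le CK(Q)$.
\end{lemma}
\begin{proof}
Let $0<\nu\le1/4$. If $d(p)>0$, set $\ell_p=\nu^2d(p)^2\ell$ and $Q_p=Q_{\ell_p}(p)$. By \eqref{compar}, the radius $R_p$ of $Q_p$ is at most $2\nu d(p)R$. Hence $Q_p\subset Q$, and $d\ge(1-2\nu)d(p)$ on $Q_p$.

The number $J=\|d^4u_x\|_Q$ is finite by Lemma \ref{apriori}. Proposition \ref{stepx}, applied on $Q_p$ for almost every $p$, gives
\[
J\le\tfrac34(1-2\nu)^{-4}J+2\Lip_Q\psi+C\nu^{-4}\ell^{-2}\osc_Qu .
\]
The first assertion follows by taking $\nu$ small.

For the second one, take $\nu=1/4$ and let $J<\infty$ be the essential supremum over $Q$ of $\ell_p|u_t(p)|+R_p|u_\by(p)|$. For $p'\in Q_p$ we have $\ell_{p'}\ge\ell_p/4$, and so $R_{p'}\ge R_p/7$ by \eqref{compar}. Thus $M(Q_p)\le11J$. Proposition \ref{stepy} with $\vartheta=1/22$ gives $J\le J/2+CK(Q)$. Finally, on $Q'$ we have $\ell_p\ge c\ell$ and $R_p\ge cR$.
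\end{proof}

We now prove the theorem for smooth $\psi$, with $N=\sup_{U_{7/4}}u+\Lip_{U_{7/4}}\psi$. Let $\ell_0=1/(16(1+y_0))$, so that $Q_{\ell_0}(p_0)$ lies within distance $1/4$ of $p_0$. The first part of Lemma \ref{absorb}, with $p_0$ ranging over $U_{3/2}$, gives
\begin{equation}\label{uxbound}
|u_x|\le C(1+y)^2N\quad\text{a.e. on }U_{3/2},
\end{equation}
outside the exceptional case.

Next, let $p_0\in U_1$ with $t_0<T$, and let $\ell=\min(\ell_0,T-t_0)$ and $Q=Q_\ell(p_0)$. We claim that $\osc_Qu\le CNR$. If $\ell=\ell_0$, this holds because $R\ge1/32$. If $\ell=T-t_0$, start $Z$ at $p\in Q$, and let $\tau$ be the first time at which $u(Z)=\psi(Z)$ or $|Z-p|=1/4$. Then $\tau\le\ell$, and in both events $u(Z_\tau)\le\psi(p)+4N|Z_\tau-p|$. By \eqref{moment} and \eqref{compar},
\[
\psi(p)\le u(p)=\E\,u(Z_\tau)\le\psi(p)+CNR .
\]
Since $\osc_Q\psi\le2NR$, the claim follows.

With \eqref{uxbound}, we get $K(Q)\le C(1+y_0)^2NR$. By Lemma \ref{absorb} and \eqref{compar}, almost everywhere on $Q'$,
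\[
|u_\by|\le C(1+y)^2N,\qquad|u_t|\le C(1+y)^2N\sqrt{1+y/\ell}\le C(1+y)^3N\sqrt{1+y/(T-t)} .
\]
The interiors of the sets $Q'$ cover the interior of $U_1$, so the estimates are proved.

\subsubsection{General payoffs}\label{s:weaker}
Let $\psi\ge0$ be continuous with compact support. We extend it to $\R^3$ by composition with the projection onto $E$, mollify, and cut off far from $E$. This gives smooth payoffs which converge uniformly to $\psi$ on $E$, and whose Lipschitz constants on $U_{7/4}$ are at most $\Lip_{U_2}\psi$. Their price functions converge uniformly as well.

For a general $\psi$, let $\chi_n\uparrow1$ be continuous nonnegative functions with compact support, each compact set being contained in $\{\chi_n=1\}$ for large $n$. By monotone convergence,
\begin{equation}\label{un}
\text{the price functions $u_n$ of the payoffs $\chi_n\psi$ increase to $u$.}
\end{equation}
The estimates, integrated along segments parallel to the axes, are preserved by both limits. This proves Theorem \ref{local}.\qed

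\section{Connection with the variational inequality}
In this section $\psi$ satisfies Assumption $\mathcal H^*$. From now on constants may also depend on $T,\psi,\gamma,\mu$.

\subsection{Growth and continuity of the price}
By It\^o's formula, $e^{X_s-\rho\alpha s/\sigma}$ and $e^{L(Y_s-\alpha s)}$ are positive local martingales, hence supermartingales. So $u\le C(e^x+e^{Ly})\le C\Psi$, and Theorem \ref{local} gives \eqref{lip}. Since $(T-t)^{-1/2}$ is integrable, $u$ is continuous on $E$ outside the exceptional case.

In the exceptional case, we obtain in this way continuity in $(t,y)$, locally uniformly in $\xi$. Here $L=1/\sigma$ and $\psi\le C(1+e^\xi)e^{Ly}$. Since $\sup_{s\le T}\E e^{LY_s}<\infty$, Jensen's inequality shows that Novikov's condition for $e^{L(Y_s-\alpha s)}$ holds on short intervals. This process is therefore a martingale, and the family $(e^{LY_\tau})_{\tau\le T}$ is uniformly integrable. It follows that
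\[
\sup_\tau\E|\psi(t+\tau,\xi',Y_\tau)-\psi(t+\tau,\xi,Y_\tau)|\to0\qquad\text{as }\xi'\to\xi .
\]
So $u$ is continuous in $\xi$, and hence on $E$.

\begin{lemma}\label{distr}
In the sense of distributions on $(0,T)\times\O$, we have $u_t+\L u\le0$, with equality on $\{u>\psi\}$.
\end{lemma}
\begin{proof}
If $u(p)>\psi(p)$, then by \eqref{un} there is a neighbourhood of $p$ on which $u_n>\psi$ for all large $n$. So we may assume that $\psi$ is continuous with compact support.

Let $\varphi\ge0$ be a test function supported in an open ball $\mathcal B$ with $\bar{\mathcal B}\subset(0,T)\times\O$. Modify the equation of $Z$ outside $\mathcal B$ so that its coefficients are smooth and compactly supported in $\R^3$. Let $\mathcal G$ and $P_s$ be the resulting generator and semigroup, and let $v\in C_c(\R^3)$ agree with $u$ on $\bar{\mathcal B}$. We have
\[
\int\varphi\,(P_hv-v)\,dp=\int_0^h\!\!\int P_sv\;\mathcal G^*\varphi\,dp\,ds .
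\]
For smooth $v$ this is Kolmogorov's equation, and the general case follows by uniform approximation. The probability of leaving $\mathcal B$ before time $h$ is $O(h^2)$, uniformly on the support of $\varphi$. On this support, the supermartingale property thus gives $P_hv-v\le Ch^2$. If $\bar{\mathcal B}\subset\{u>\psi\}$, the martingale property gives $|P_hv-v|\le Ch^2$. We divide by $h$ and let $h\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of uniqueness]
Let $w\in V$ and $\omega=e^{-\nu y}$, with $0\le\nu\le1$. Outside the exceptional case, an integration by parts gives
\[
\int_\O y\omega ww_x\,d\m=\frac\gamma2\int_\O y\omega w^2\sgn x\,d\m .
\]
This takes care of the term of $\fa(w,\omega w)$ which contains $\bar\kappa$, a term which is absent in the exceptional case. Since $(\omega w)_\by=\omega(w_\by-\nu w)$, we obtain
\[
\fa(w,\omega w)\ge\int_\O y\omega\Big(\tfrac12\big(\bar\rho^2w_x^2+\sigma^2w_\by^2\big)-C\big(\bar\rho|w_x|+|w_\by|+|w|\big)|w|\Big)d\m\ge-C_0\int_\O y\omega w^2d\m,
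\]
with $C_0>0$ independent of $\nu$.

Let $u_1,u_2$ be two solutions and $w=u_1-u_2$. For $T-t\le1/(2C_0)$, take $\nu=2C_0(T-t)$. The functions $u_1-\omega w$ and $u_2+\omega w$ are pointwise convex combinations of $u_1$ and $u_2$, so they lie above $\psi$. We use them in the inequalities for $u_1$ and $u_2$ respectively, and add. This gives $(w_t,\omega w)_H\ge\fa(w,\omega w)$, and therefore
\[
\frac d{dt}\int_\O\omega w^2d\m=2(w_t,\omega w)_H+2C_0\int_\O y\omega w^2d\m\ge0 .
\]
As $w(T)=0$, we get $w(t)=0$ for $T-t\le1/(2C_0)$. Finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of existence]
Since $\gamma>2a$ and $\mu>2b$, we have $(1+y)^k\Psi\in H$ for all $k$. By continuity and \eqref{lip},
\[
u\in C([0,T];H)\cap L^\infty([0,T];V),\qquad(1+y)|\nabla u|\in L^\infty([0,T];H),
\]
and $u_t\in L^\infty([0,T'];H)$ for every $T'<T$.

For $v\in L^2([0,T];V)$ vanishing near $t=0$ and $t=T$, set
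\[
I(v)=\int_0^T\big(-(u_t,v)_H+\fa(u,v)\big)dt .
\]
We claim that $I(v)\ge0$ if $v\ge0$, and that $I(v)=0$ if $v$ vanishes on $\{u-\psi<\eps\}$ for some $\eps>0$. If $v$ has compact support in $(0,T)\times\O$, this follows from Lemma \ref{distr} by mollification, since the density of $\m$ is locally Lipschitz continuous in $\O$. In general, choose $\chi_n\in C_c^\infty(\O)$ with values in $[0,1]$, eventually equal to $1$ on each compact subset of $\O$, and such that $y|\nabla\chi_n|\le C$. The terms of $I(\chi_nv)$ which contain $\nabla\chi_n$ are bounded by
\[
C\int_0^T\!\!\int_{\{\nabla\chi_n\ne0\}}|\nabla u|\,|v|\,d\m\,dt .
\]
This tends to $0$, because $|\nabla u|$ and $v$ belong to $L^2([0,T];H)$. So $I(\chi_nv)\to I(v)$, which proves the claim.

Now let $v\in L^2([0,T];V)$ with $v\ge\psi$, and let $0\le\varphi\in C_c^\infty((0,T))$. Then $I(\varphi(v-\psi))\ge0$ and $I(\varphi(u-\psi-\eps)_+)=0$. As $\eps\to0$, $(u-\psi-\eps)_+$ tends to $u-\psi$ in $L^2([0,T];V)$. Hence $I(\varphi(v-u))\ge0$, which is \eqref{VI}.

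It remains to show that $u_t\in L^2([0,T];H)$. Let $0<h<T-T'$ and $w_h(t)=(u(t+h)-u(t))/h$, and choose $C_1$ with $|\psi_t|\le C_1\Psi$. On $[0,T']$ the function $v(t)=u(t+h)+C_1h\Psi$ lies above $\psi(t)$, so that
\[
(u_t,w_h+C_1\Psi)_H\le\bar\fa(u,w_h)+\tilde\fa(u,w_h)+C_1\fa(u,\Psi).
\]
Since $\bar\fa$ is symmetric and nonnegative,
\[
2h\,\bar\fa(u(t),w_h(t))\le\bar\fa(u(t+h),u(t+h))-\bar\fa(u(t),u(t)),
\]
and so $\int_0^{T'}\bar\fa(u,w_h)dt\le C$. Moreover $|\tilde\fa(u,w_h)|\le C\|w_h\|_H$. We integrate over $[0,T']$ and let $h\to0$ to obtain
\[
\int_0^{T'}\|u_t\|_H^2\,dt\le C+C\int_0^{T'}\|u_t\|_H\,dt .
\]
The constant does not depend on $T'$, and the conclusion follows.
\end{proof}

\section{Further regularity and counterexamples}
\subsection{Proof of Theorem \ref{second}}\label{s:second}
Fix $p_0$ with $t_0<T$ and $y_0>0$, and set
\[
K=(1+y_0)^3\Psi(p_0),\qquad\varrho=\frac{\min\big(1,\,y_0,\sqrt{y_0(T-t_0)}\big)}{2+2\sigma}.
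\]
We work in the box $0\le t-t_0\le\varrho^2/y_0$, $|\xi-\xi_0|\le\varrho$, $|y-y_0|\le\sigma\varrho$. There we have $|y-y_0|\le y_0/2$ and, by \eqref{lip}, $|\nabla u|\le CK$ and $|u_t|\le CKy_0/\varrho$. For \eqref{hess} it is enough to prove that $|\nabla^2u(t_0,\cdot)|\le CK/\varrho$ near $(\xi_0,y_0)$.

\smallskip\noindent\textbf{1. Bound on $\Lambda u$.}
Lemma \ref{distr} and Assumption $\mathcal H^{**}$ give, in the box,
\[
\Lambda u\le CK/\varrho,\qquad\Lambda u\ge-CK/\varrho\ \text{ on }\{u>\psi\},\qquad\Lambda\psi\ge-CK/\varrho .
\]
By continuity, these distributional inequalities hold for each fixed $t$, and for each fixed $(t,\xi)$ if $|\rho|=1$. On such a slice, $\Lambda$ is the Laplacian in suitable linear coordinates $z$. For $C'$ large, the function $u+C'K|z|^2/\varrho$ has the local sub-mean value property at the points where $u>\psi$. It also has it at the other points, where it is touched from below by the subharmonic function $\psi+C'K|z|^2/\varrho$. It is thus subharmonic, and $|\Lambda u|\le CK/\varrho$ on each slice. This proves \eqref{hess} when $|\rho|=1$.

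\smallskip\noindent\textbf{2. Bound on the Hessian when $|\rho|<1$.}
For $s\in[0,1]$ and $z$ in the unit disc $B_1$, set
\[
v(s,z)=\frac{u\big(t_0+\varrho^2s/y_0,\ \xi_0+\varrho\bar\rho z_1,\ y_0+\varrho\sigma z_2\big)-u(p_0)}{K\varrho},
\]
and let $\varphi\le v$ be the image of $\psi$ under the same transformation. Then $v$ is $C$-Lipschitz in $(s,z)$, and $|\Delta v(s,\cdot)|\le C$ and $\nabla_z^2\varphi(s,\cdot)\ge-C$ for every $s$. On $\{v>\varphi\}$,
\begin{equation}\label{resc}
v_s+\frac y{2y_0}\Delta v+\frac\varrho{y_0}\Big(\frac{\bar\kappa y}{\bar\rho}\,v_{z_1}+\frac{\alpha-\kappa y}\sigma\,v_{z_2}\Big)=0 .
\end{equation}
This equation is uniformly parabolic, and its coefficients are affine in $z$ and bounded by $C$.

Let $(s',z')$ be a contact point, that is a point where $v=\varphi$, with $z'\in B_{1/2}$. By semiconvexity of $\varphi$, there is an affine function $l$ of $z$ such that $v(s',z)\ge l(z)-C|z-z'|^2$, with equality at $z'$. In particular $|\nabla_zl|\le C$. For $\nu\le1/2$, the function $v(s',\cdot)-l+C\nu^2$ is nonnegative on $B_\nu(z')$, has bounded Laplacian, and equals $C\nu^2$ at $z'$. By Harnack's inequality it is at most $C'\nu^2$ on $B_{\nu/2}(z')$. With the Lipschitz bound in time, we obtain
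\begin{equation}\label{growth}
|v(s,z)-l(z)|\le C\big(|z-z'|^2+|s-s'|\big),\qquad|z-z'|\le1/4 .
\end{equation}
Having a bounded Laplacian, $v(0,\cdot)$ belongs to $W^{2,q}_{\rm loc}$ for every finite $q$, and has a second order Taylor expansion almost everywhere. So \eqref{growth} gives $|\nabla_z^2v(0,\cdot)|\le C$ at almost every contact point in $B_{1/4}$.

Now let $z\in B_{1/4}$ with $v(0,z)>\varphi(0,z)$. Take the largest $\nu\le1/8$ such that the cylinder $[0,\nu^2)\times B_\nu(z)$ contains no contact point. If $\nu<1/8$, its closure contains one, and \eqref{growth} gives $|v-l|\le C\nu^2$ on the cylinder. If $\nu=1/8$, this bound holds with $l=0$. The function $v-l$ solves \eqref{resc} with a right hand side bounded in $C^1$. The interior Schauder estimate gives $|\nabla_z^2v|\le C$ on $[0,\nu^2/2]\times B_{\nu/2}(z)$. This completes the proof of \eqref{hess}.

\smallskip\noindent\textbf{3. Square integrability.}
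By \eqref{lip} and \eqref{hess}, $u_t+\L u$ is a locally bounded function, so Lemma \ref{distr} yields \eqref{obst} almost everywhere. At almost every contact point we have $y\nabla^2u\ge-C\Psi\,\mathrm{Id}$, since $\psi$ touches $u$ from below. Consequently
\[
y|\Lambda u|\le C\big(|u_t|+(1+y)^4\Psi\big)\quad\text{a.e.},
\]
and $y\Lambda u\in L^2([0,T];H)$. This is the last assertion if $|\rho|=1$.

If $|\rho|<1$, consider a disc $\mathcal B$ with centre $(\xi_0,y_0)$ and radius $\nu=\min(1,y_0)/4$. The interior $L^2$ estimate reads
\[
\int_{\mathcal B}|\nabla^2u|^2\le C\int_{2\mathcal B}\big(|\Lambda u|^2+\nu^{-2}|\nabla u|^2\big).
\]
On $2\mathcal B$, both $y$ and the density of $\m$ are comparable to their values at the centre. We cover $\O$ by such discs so that the doubled discs have bounded overlap. Summing, we get $\|y\nabla^2u\|_H\le C(\|y\Lambda u\|_H+\|(1+y)\nabla u\|_H)$, which ends the proof.\qed

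\subsection{Proof of Theorem \ref{delta}}
Set $\delta_hv=(v(\cdot+h\e)-v)/h$. It is enough to show that, for every $p_0\in E$ with $t_0<T$, $\delta_hu(p)$ has a limit as $(p,h)\to(p_0,0^+)$. By Theorem \ref{main}, $u$ is Lipschitz continuous near $p_0$. By \eqref{un}, Lemma \ref{comp} remains valid for $u$ when $Q$ is bounded. For the same reason, $u(Z)$ is a martingale in a neighbourhood of any point where $u>\psi$.

\smallskip\noindent\textbf{1. Continuation points.}
Let $u(p_0)>\psi(p_0)$ and fix a small cube around $p_0$. For $t_1>t_0$ close to $t_0$, let $v$ be $u(t_1,\cdot)$ composed with the projection onto the spatial section of the cube. Write $s=t_1-t$. We stop $Z$ and $Z+h\e$ when $Z$ leaves the concentric cube of half the size. For $p$ near $p_0$ and $h$ small, the martingale property and \eqref{moment} give
\[
|\delta_hu(p)-\E\,\delta_hv(\Xi_s,Y_s)|\le C\sqrt s,
\]
with $C$ independent of $t_1$. A Gaussian integration by parts, conditionally on $W$, gives
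\[
\E\,\delta_hv(\Xi_s,Y_s)=\int_0^1\E\Big(v(\Xi_s+\nu h,Y_s)\,\frac{\int_0^s\sqrt Y\,dB}{\bar\rho A_s}\Big)d\nu .
\]
As $(p,h)\to(p_0,0^+)$, the variable under the expectation converges in probability, and it is bounded in $L^{3/2}$ by Lemma \ref{smooth}. So the upper and lower limits of $\delta_hu(p)$ differ by at most $C\sqrt{t_1-t_0}$. We conclude by letting $t_1\downarrow t_0$.

\smallskip\noindent\textbf{2. Contact points.}
Let $w=u-\psi$ and $w(p_0)=0$. We show that $\delta_hw(p)\to0$. Suppose that its upper limit $m$ is positive, and choose $(p_n,h_n)\to(p_0,0^+)$ with $\delta_{h_n}w(p_n)\to m$. Let
\[
s_n=|p_n-p_0|+h_n,\qquad R_n=\sqrt{s_n(y_n+s_n)} .
\]
For the process started at $p_n$, set $Z^n=Z_{s_n}$ and $\Sigma_n=\bar\rho\sqrt{A_{s_n}}$.

The sequence $R_n/\Sigma_n$ is tight. Along subsequences where $y_n/s_n$ is bounded, this follows from Lemma \ref{smooth}. Along those where $y_n/s_n\to\infty$, \eqref{moment} shows that $A_{s_n}/R_n^2\to1$ in probability. By \eqref{moment} again, the sequence
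\[
\Theta_n=\big(s_n+|Z^n-p_n|\big)/\Sigma_n
\]
is tight.

Let $\zeta$ be the minimum of $s_n$ and of the first time at which $|Z-p_n|=\sqrt{R_n}$. Then $\P(\zeta<s_n)\to0$. We apply Lemma \ref{comp} to $Z+h_n\e$, with the constant $h_n\psi_x(p_0)$. Since $\psi_x$ is continuous at $p_0$, we get
\[
m\le\liminf_n\E\big(\delta_{h_n}w(Z_\zeta)\big)_+ .
\]
On the other hand, $\delta_{h_n}w(Z_\zeta)\le m+o(1)$ uniformly, by the definition of $m$. Hence $\delta_{h_n}w(Z^n)\to m$ in probability.

Given $W$, the $\xi$-coordinate of $Z^n$ is Gaussian with standard deviation $\Sigma_n$. Shifting it by $\nu\Sigma_n$ multiplies its law by a density with second moment $e^{\nu^2}$. So $\delta_{h_n}w(Z^n-\nu\Sigma_n\e)\to m$ in probability, for every $\nu\in\R$. Since $\delta_hw$ is bounded near $p_0$, it follows that, for every $k>0$,
\[
\int_0^k\delta_{h_n}w(Z^n-\nu\Sigma_n\e)\,d\nu\to mk\quad\text{in probability}.
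\]
But $w$ is nonnegative, is Lipschitz continuous near $p_0$, and vanishes at $p_0$. So, with probability tending to one, the last integral satisfies
\[
\int_0^k\delta_{h_n}w(Z^n-\nu\Sigma_n\e)\,d\nu=\frac1{h_n\Sigma_n}\int_0^{h_n}\big(w(Z^n+z\e)-w(Z^n+(z-k\Sigma_n)\e)\big)dz\le C\Theta_n ,
\]
with $C$ independent of $k$. For large $k$ this contradicts the tightness of $\Theta_n$. A negative lower limit is excluded in the same way, using the other sign in Lemma \ref{comp} and shifts by $+\nu\Sigma_n\e$.\qed

\subsection{Proof of Proposition \ref{sharp}}
\noindent\textbf{1.}
Let $\psi=\psi(y)\ge0$ be smooth with compact support, equal to $1-y$ near $0$, and such that $\E\,\psi(Y_T)>1$ when $Y_0=0$. The function $w=u-\psi$ depends only on $(t,y)$ and is nonincreasing in $t$. It satisfies $w(0,0)>0$ and $w\le C(T-t)$. Choose $\eta>0$ such that $\L\psi\le-\alpha/2$ on $[0,2\eta]$.

Let $\varphi=\eps(y-\eta)_+^3$, with $\eps$ so small that $\L\varphi\le\alpha/2$ on $[0,2\eta]$. Then $(w-\varphi)(Z)$ is a submartingale until $w(Z)=0$ or $Y=2\eta$. At that time it is nonpositive, provided that $C(T-t)\le\eps\eta^3$. Hence there is $T_1<T$ such that $w(T_1,\cdot)=0$ on $[0,\eta]$.

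Fix $t<T$. By Theorems \ref{main} and \ref{second}, $w(t,\cdot)$ is $C^1$ on $(0,2\eta)$, with bounded derivative. On $\{w>0\}\cap(0,2\eta)$ we have $\L w\ge\alpha/2$, by Lemma \ref{distr} and the monotonicity in time. This implies
\[
(y^\beta e^{-Ly}w_y)_y\ge cy^{\beta-1}.
\]
At the left end of each component of this set, $y^\beta w_y$ tends to $0$, so $w$ increases on the component. The set is therefore an interval $(y_*(t),2\eta)$, with $0\le y_*(t)\le2\eta$, and on it
\[
w_y(t,y)\ge c\big(1-(y_*(t)/y)^\beta\big).
\]
The function $y_*$ is upper semicontinuous because $w$ is continuous, and it is lower semicontinuous by the last inequality. Since $y_*(0)=0$ and $y_*(T_1)\ge\eta$, every $y\in(0,\eta)$ equals $y_*(t)$ for some $t\le T_1$. For this $t$,
\[
w_y(t,2y)-w_y(t,y)\ge c(1-2^{-\beta}).
\]
Both assertions follow by letting $y\to0$.

\smallskip\noindent\textbf{2.}
If $|\rho|=1$, the process $\Xi$ is monotone. Choose the sign in $f(\xi)=\pm\tanh\xi$ so that $f(\Xi_s)$ is nonincreasing. Let $\psi=1+\chi(t)f(\xi)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,T/2]$ and $\chi(T)=0$. Then $\psi(Z_s)\le1+f(\xi)_+$ for all $s$. If $t\le T/2$, this bound is attained by stopping at once or at maturity. So $u=1+f(\xi)_+$ for $t\le T/2$.

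\smallskip\noindent\textbf{3.}
Let $\chi\in C_c^\infty((0,1))$ be nonzero with values in $[0,1]$, let $k\ge2$ be an integer, and set
\[
g=\sum_{n\ge1}2^{-n}\chi(y-n)\sin(k^n\xi).
\]
In the exceptional case $\L$ contains no derivative in $\xi$, so $C_1=\sup|\L g|$ is finite. The payoff $\psi=1+C_1t+g$ is bounded and nonnegative, and its first derivatives are $O(k^y)$. It thus satisfies $\mathcal H^*$. Since $\psi(Z)$ is a submartingale and $\Xi$ is constant,
\[
u=1+C_1T+\sum_{n\ge1}c_n(t,y)\sin(k^n\xi),\qquad c_n(t,y)=2^{-n}\,\E\,\chi(Y_{T-t}-n).
\]
The law of $Y_{T-t}$ is a Poisson mixture of gamma laws. Keeping only the first of them, we get $c_n(t,y)\ge ce^{-Cn}$ for $t\le T/2$ and $y\le1$, with constants independent of $k$. If $k>e^C$, then $\sum_nk^{2n}c_n^2=\infty$ for all such $(t,y)$. By Parseval's identity, $u_x$ is not locally square integrable.\qed

\end{document}
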